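\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\RE}{\operatorname{Re}}
\begin{document}

\title{Generalized synchronization in coupled Ginzburg-Landau equations:
exact domains of validity of its two mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalized synchronization of unidirectionally coupled Ginzburg-Landau
equations is usually attributed, on numerical grounds, to additional
dissipation and to the strength of the drive signal. We determine
rigorously when each mechanism works. Let $\alpha$ and $\beta$ be the
nonlinear and linear dispersion of the response. Dissipation that removes
the free oscillations guarantees synchronization with every drive if and
only if $|\alpha|\le\sqrt3$. A strong signal, which may be chaotic and
contain defects, guarantees it if and only if
$\alpha\beta-1<\sqrt3\,|\alpha+\beta|$. If the signal is amplified $K$
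times, the coupling threshold falls as $1/K$ inside this region, while its
worst-case value grows as $K^2$ beyond the boundary. An explicit sufficient
coupling is found for all parameters and all system lengths.
\end{abstract}

\maketitle

Coupled chaotic systems can adjust their motion to one another in several
ways, from the locking of phases to the coincidence of states
\cite{PRK,Bocc}. When the systems differ and the coupling acts in one
direction, the natural notion is generalized synchronization (GS): after a
transient, the response $u$ becomes a function $F[v]$ of the drive $v$
\cite{Rulkov}. It is detected by comparing the response with an auxiliary
copy $u_a$ that receives the same signal but starts elsewhere
\cite{Aux,KP}.

For spatially extended media, the basic example is a pair of complex
Ginzburg-Landau equations. Hramov, Koronovskii and Popov \cite{HKP} observed
GS in it at a coupling $\varepsilon\approx0.75$ and explained it by the
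modified system approach \cite{HK}. According to this explanation, the
coupling adds dissipation, which removes the free oscillations of the
response at $\varepsilon_0=1$. It also supplies a force, which pushes the
response into strongly contracting states and brings the threshold below
$\varepsilon_0$. Later work added conditional Lyapunov exponents, local
coupling and noise \cite{KPH,Noise}. These results rest on simulations and
qualitative arguments.

Related analytical results concern more special situations. For a
homogeneous harmonic force, the linear stability of the locked state and the
patterns competing with it have been studied \cite{CE,CPR}. For
$|\alpha|\le\sqrt3$ the cubic term is known to be monotone \cite{OYm}. In the
same range, G\"artner, Mandel and Reichel \cite{GMR} proved convergence to a
constant for the Lugiato-Lefever equation with nonlinear damping and a
constant pump. We know of no proof that a chaotic Ginzburg-Landau signal
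synchronizes a response with $\varepsilon<\varepsilon_0$, and of no criterion
that says when a strong signal does so.

In this paper we find the exact domain of each mechanism. The domain of the
second one turns out to be the region that appears in the $H^1$ existence
theory of the unforced equation \cite{DGL,GV,OY}. From that theory we borrow
the combination of gradient and quartic energies. We also use weighted
estimates \cite{Collet,Mielke} and the method of deriving universal bounds
from a Liouville theorem by rescaling \cite{PQS}. The main new step is a
contraction estimate for two arbitrary responses, which needs no monotonicity
and survives the zeros of the signal.

Consider, on a ring of length $L$,
\begin{align}
v_t&=v-(1-i\alpha_d)|v|^2v+(1+i\beta_d)v_{xx},\label{drive}\\
u_t&=u-(1-i\alpha)|u|^2u+(1+i\beta)u_{xx}+\varepsilon(Kv-u),\label{resp}
\end{align}
with $\varepsilon>0$, $K\ge1$ and initial states in $H^1$. The model of
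\cite{HKP} has $K=1$. The gain $K$ lets us vary the force independently of
the dissipation. Lemma 1 below shows that after a unit time
\[
|v|,\ |v_x|,\ |v_{xx}|,\ |v_t|\le M,
\]
where $M$ depends only on $\alpha_d,\beta_d$. We count time from that moment.

Let $\|\cdot\|$ be the $L^2$ norm on the ring. We say that GS holds for a
given drive trajectory if $\|u-u_a\|\to0$ for \emph{every} pair of initial
states. The threshold $\varepsilon_{GS}$ is the least nonnegative number above
which GS always holds. Our positive results establish the stronger property
\[
\lambda:=\limsup_{t\to\infty}\frac1t\ln\sup_{u,u_a}\|u(t)-u_a(t)\|<0 .
\]
Write $\langle g\rangle=\liminf_{T\to\infty}T^{-1}\int_0^Tg\,dt$ and
$y_+=\max(y,0)$, and put
\begin{gather*}
\kappa=\sqrt{1+\alpha^2}-2,\qquad B^2=1+\max(\beta^2,\beta_d^2),\qquad
\sigma=\big\langle\min_x|v|^{2/3}\big\rangle,\\
\Sigma=\{(\alpha,\beta):\ \alpha\beta-1<\sqrt3\,|\alpha+\beta|\}.
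\end{gather*}
Unless stated otherwise, $c$ and $C$ are positive constants that depend only
on $\alpha,\beta$ and may change from line to line.

\medskip\noindent\textbf{Theorem 1 (dissipation).} \emph{Let $K=1$.}

(a) \emph{For all parameters, all $L$ and every drive trajectory,}
\begin{equation}
\varepsilon_{GS}\le1+\max(2\kappa_+,\ \kappa_+^2B^2).\label{explicit}
\end{equation}
\emph{In particular, $\varepsilon_{GS}\le1$ if $|\alpha|\le\sqrt3$.}

(b) \emph{If $|\alpha|<\sqrt3$ and $\langle\|v\|^2\rangle>0$, then
$\varepsilon_{GS}<1$.}

(c) \emph{If $|\alpha|>\sqrt3$, the drive $v=e^{i\alpha_dt}$ with
$\alpha_d=2\alpha(1+\alpha^2)^{-1/3}$ has $\varepsilon_{GS}>1$ for all
$\beta,\beta_d,L$.}

\medskip\noindent\textbf{Theorem 2 (force).}

(a) \emph{Let $(\alpha,\beta)\in\Sigma$. For every drive trajectory with
$\sigma>0$,}
\begin{equation}
\varepsilon_{GS}\le\frac{CM^3}{\sigma^6K},\label{oneoverK}
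\end{equation}
\emph{and $\lambda\le-c\sigma(\varepsilon K)^{2/3}$ for all $\varepsilon$
above this bound. If $K=1$ and the drive is slow, in the sense that
$\|v_x\|_\infty^{1/2}+\|v_t\|_\infty^{2/5}\le c\sigma$, then
$\varepsilon_{GS}\le1-\min(1/2,c\sigma)$.}

(b) \emph{Let $(\alpha,\beta)\notin\Sigma$. For the drive $v\equiv1$
($\alpha_d=0$), any $K$ and any $\varepsilon<1$, GS fails on all sufficiently
long rings. If $\alpha\beta-1>\sqrt3|\alpha+\beta|$, then for
$v=e^{i\alpha_dt}$, with any $\alpha_d$ and $L$, GS fails whenever}
\begin{equation}
C(1+|\alpha_d|+L^{-2})^{3/2}/K\le\varepsilon\le cK^2.\label{window}
\end{equation}

(c) \emph{Both powers of $K$ are optimal. For all parameters, every drive has
$\varepsilon_{GS}\le C(1+M^2K^2)$, and the drive $e^{i\alpha_dt}$ has
$\varepsilon_{GS}\ge1/(8K)$.}
\medskip

The condition $\sigma>0$ allows defect chaos. It requires only that
$\min_x|v|$ exceed some positive level during a positive fraction of the time.
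For an ergodic invariant measure of the drive, it holds for almost every
trajectory unless almost every state has a zero.

To prove the theorems, we follow \cite{HKP} in regarding the response as a
modified system under an external force:
\begin{equation}
u_t=\mu u-aN(u)+bu_{xx}+f .\label{mod}
\end{equation}
Here $a=1-i\alpha$, $b=1+i\beta$, $N(u)=|u|^2u$, $\mu=1-\varepsilon$ and
$f=\varepsilon Kv$. Periodic functions will also be viewed as functions on the
line. Equation (\ref{mod}) keeps its form under the scaling
\begin{equation}
(x,t,u,\mu,f)\mapsto(Rx,\ R^2t,\ u/R,\ \mu/R^2,\ f/R^3).\label{scale}
\end{equation}
We first need a bound that does not involve the initial state.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $u$ solve (\ref{mod}) for
$|x-x_0|\le2/R$, $t_0-2/R^2\le t\le t_0$, with $\mu\le R^2$ and $|f|\le R^3$
there. Then $|u(x_0,t_0)|\le CR$.}

\emph{Proof.} By scaling, take $R=1$. Let $0\le\zeta\le1$ be a smooth cutoff
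that vanishes near the bottom and sides of the rectangle and equals one on the
rectangle of half the size with the same top center. Multiply (\ref{mod}) by
$\zeta^4\bar u$. Integration by parts and Young's inequality give
\[
\frac12\frac d{dt}\int\zeta^4|u|^2+\int\zeta^4(|u_x|^2+|u|^4)
\le C\int\zeta^3(|u|^2+|u||u_x|+|u|)
\le\frac12\int\zeta^4(|u_x|^2+|u|^4)+C .
\]
So $u$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$ on the smaller
rectangle. In one dimension $\int|u|^6dx\le C\|u\|_{L^2}^4\|u\|_{H^1}^2$, so
$N(u)$ is bounded in $L^2_{t,x}$ there. Take a similar cutoff $\chi$ for the
smaller rectangle. Then $y=\chi u$ solves $y_t-by_{xx}-\mu y=g$ with $g$
bounded in $L^2_{t,x}$. Multiplication by $-\bar y_{xx}$ bounds $y$ in
$L^\infty_tH^1_x$, and hence pointwise. $\square$
\medskip

In particular, solutions on the ring are global, and
\begin{equation}
\|u(t)\|_\infty^2\le C\big(t^{-1}+\mu_++\|f\|_\infty^{2/3}\big).\label{sup}
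\end{equation}
We also use the interior estimates for $\partial_t-b\partial_x^2$ \cite{LSU}:
bounds on $\mu,u,f,f_x,f_t$ in a rectangle give H\"older bounds on
$u,u_x,u_{xx},u_t$ in a smaller rectangle with the same final time. Applied to
the drive, these facts yield the constant $M$.

We begin with the first mechanism. The derivative of $N$ at $z$ is the
real-linear map $J_z\xi=2|z|^2\xi+z^2\bar\xi$. It is symmetric for the real
scalar product, and
\begin{equation}
\bar\xi J_z\xi=|z|^2|\xi|^2(2+e^{i\vartheta})\label{sector}
\end{equation}
for some real $\vartheta$. With $w=u_a-u$ and $m=(u_a+u)/2$ one has exactly
\begin{equation}
N(u_a)-N(u)=J_mw+\tfrac14|w|^2w .\label{mid}
\end{equation}
Since $\kappa=|a|-2$, it follows that
\begin{equation}
\frac12\frac d{dt}\|w\|^2\le\mu\|w\|^2-\|w_x\|^2
+\int\big(\kappa|m|^2-\tfrac14|w|^2\big)|w|^2 .\label{L2}
\end{equation}
For $\kappa\le0$ this is the classical monotonicity, and it gives
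(\ref{explicit}).

For $\kappa>0$, set $\theta=\min(\sqrt{2\kappa},2/B)$,
$\phi=\frac\theta2e^{-\theta|x|}$ and $P_u=\phi*|u|^2$, with convolution on the
line. From $|\phi_x|=\theta\phi$, $B^2\theta^2/4\le1$ and Jensen's inequality,
\[
\tfrac12\partial_tP_v\le P_v(2-P_v),\qquad
\tfrac12\partial_tP_u\le P_u(2-P_u)+\varepsilon\big(\sqrt{P_uP_v}-P_u\big).
\]
Hence $P_v$, and then $P_u$, $P_{u_a}$ and $P_m$, are at most $2+o(1)$ as
$t\to\infty$, uniformly in $x$ and in the initial states. Take any
$k>2\kappa/\theta=\max(\sqrt{2\kappa},\kappa B)$, so that $k>\theta$. The
function $\psi=(2k)^{-1}e^{-k|x|}*|m|^2$ solves $-\psi_{xx}+k^2\psi=|m|^2$.
For large $t$ it satisfies $\psi\le P_m/(k\theta)\le1/\kappa$. Apart from the
trivial case $m\equiv0$ it is positive, and
\[
\kappa\int|m|^2|w|^2\le\int\Big(k^2-\frac{\psi_{xx}}\psi\Big)|w|^2
=k^2\|w\|^2+\|w_x\|^2-\Big\|w_x-\frac{\psi_x}\psi w\Big\|^2 .
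\]
Now (\ref{L2}) gives $\lambda\le1-\varepsilon+k^2$. This proves Theorem 1(a).

For Theorem 1(b), let $\kappa<0$, $1/2\le\varepsilon\le1$ and $t\ge1$. In this
paragraph only, constants may also depend on $L$ and $M$. Since $u=m-w/2$, the
integral in (\ref{L2}) is at most $-c\int|u|^2|w|^2$. Multiply
$|w(x)|^2\le2|w(y)|^2+2L\|w_x\|^2$ by $|u(y)|^2$ and integrate in $x$ and $y$.
As $u$ is bounded by (\ref{sup}), this gives
$\|u\|^2\|w\|^2\le C(\|w_x\|^2+\int|u|^2|w|^2)$. Therefore
\[
\frac12\frac d{dt}\|w\|^2\le(1-\varepsilon-c\|u\|^2)\|w\|^2 .
\]
The force keeps $u$ from being small on average. Indeed, moving the
$x$-derivatives onto $v$, we find
\[
\frac d{dt}\RE\int\bar vu\ge\tfrac12\|v\|^2-C\|u\| .
\]
The integral on the left is bounded. Averaging in time and using the
Cauchy-Schwarz inequality, we get
$\langle\|u\|^2\rangle\ge c\langle\|v\|^2\rangle^2$, uniformly in the initial
state. Thus $\lambda\le1-\varepsilon-c\langle\|v\|^2\rangle^2$. Together with
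part (a), this proves part (b). Part (c) is proved below with the other
negative statements.

We turn to the second mechanism. For $|\alpha|>\sqrt3$ a large amplitude makes
(\ref{L2}) worse, so a different measure of distance is needed. We shall prove
the following estimate for an arbitrary signal.

\medskip\noindent\textbf{Proposition.} \emph{Let $(\alpha,\beta)\in\Sigma$.
For every $L$, every real $\mu$ and every bounded force $f$ with bounded first
derivatives, Eq.~(\ref{mod}) has}
\begin{equation}
\lambda\le C\big(\mu_++\|f_x\|_\infty^{1/2}+\|f_t\|_\infty^{2/5}\big)
-c\Big(\gamma+\big\langle\min_x|f|^{2/3}\big\rangle\Big),
\qquad\gamma=(-\mu)_+ .\label{main}
\end{equation}

The proof uses three lemmas. The first is a pointwise form of the algebra in
\cite{DGL,GV,OY}. It is the only place where the shape of $\Sigma$ enters.

\medskip\noindent\textbf{Lemma 2.} \emph{If $(\alpha,\beta)\in\Sigma$, there
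are $p,c_0>0$ and $\omega\in\mathbb C$ such that, for all complex $X,Y,z,\xi$,}
\begin{equation}
\RE\big[\overline{(pX+Y)}\,(bX+aY)\big]\ge c_0(|X|^2+|Y|^2)+\RE(\omega\bar XY),
\qquad \RE(\omega\bar\xi J_z\xi)\ge0 .\label{alg}
\end{equation}

\emph{Proof.} By (\ref{sector}), $|\arg(\bar\xi J_z\xi)|\le\pi/6$. So the
second inequality holds whenever $|\arg\omega|\le\pi/3$. The left side of the
first one is $p|X|^2+|Y|^2+\RE[(pa+\bar b)\bar XY]$. Let $\omega$ be the point
of the sector $|\arg\omega|\le\pi/3$ nearest to
$pa+\bar b=p+1-i(p\alpha+\beta)$. It suffices that the distance between them be
less than $2\sqrt p$, that is,
\[
|p\alpha+\beta|-\sqrt3\,(p+1)<4\sqrt p .
\]
This holds for small $p$ if $|\beta|\le\sqrt3$, for large $p$ if
$|\alpha|\le\sqrt3$, and for $p=-\beta/\alpha$ if $\alpha\beta<0$. In the
remaining case take $p=(|\beta|-\sqrt3)/(|\alpha|-\sqrt3)$. The condition
becomes $(|\alpha|-\sqrt3)(|\beta|-\sqrt3)<4$, which is the inequality defining
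$\Sigma$. $\square$

\medskip\noindent\textbf{Lemma 3 (Liouville theorem).} \emph{Let
$(\alpha,\beta)\in\Sigma$, $\mu=-\gamma\le0$, and let $f$ be constant. Then the
only bounded solution of (\ref{mod}) on $\mathbb R\times(-\infty,0]$ is the
unique root $z$ of $\gamma z+aN(z)=f$. Moreover, $|z|^3\le|f|$.}

\emph{Proof.} The function $y\mapsto y|\gamma+ay^2|$ increases strictly from
$0$ to $\infty$ and is at least $y^3$. This gives the claims about $z$. If
$f=0$, Lemma 1 with $R\to0$ gives $u=0$.

Now let $z\ne0$, and let $C_z,c_z$ denote positive constants that may depend on
$z$. Put
\[
W=u-z,\quad X=-u_{xx},\quad Y=N(u)-N(z),\quad
G=\tfrac14|u|^4-\tfrac14|z|^4-\RE\big(\overline{N(z)}\,W\big).
\]
Then $u_t=-\gamma W-bX-aY$ and $G_t=\RE(\bar Yu_t)$. By (\ref{sector}) and
(\ref{mid}), $\RE(\bar WY)\ge\frac12|z|^2|W|^2$, so $|W|\le C_z|Y|$. By
convexity, $0\le G\le\RE(\bar WY)\le C_z|Y|^2$, and $G=0$ only where $u=z$.

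Take $\phi=e^{-\theta|x|}$ with $0<\theta\le1$, and define
\[
I=\int_{\mathbb R}\phi\big(\tfrac p2|u_x|^2+G\big),\qquad
D=\int_{\mathbb R}\phi(|X|^2+|Y|^2).
\]
Integration by parts gives
$\int\phi|u_x|^2\le\int\phi|W|(|X|+\theta|u_x|)$. Hence
$\int\phi|u_x|^2\le C_zD$ and $I\le C_zD$.

The term $-\gamma W$ contributes $-\gamma\int\phi(p|u_x|^2+\RE\bar WY)\le0$ to
$\dot I$. Therefore
\[
\dot I\le-\RE\int\phi\,\overline{(pX+Y)}(bX+aY)+p\RE\int\phi_x\bar u_x(bX+aY).
\]
Apply Lemma 2 together with the identity
$\int\phi\bar XY=\int\phi\,\bar u_xJ_uu_x+\int\phi_x\bar u_xY$. The result is
\[
\dot I\le-c_0D+C\theta\int\phi|u_x|(|X|+|Y|)\le-(c_0-C_z\theta)D .
\]
For small $\theta$ this gives $\dot I\le-c_zI$. By the interior estimates, $I$
is bounded on $(-\infty,0]$. Hence $I\equiv0$. $\square$
\medskip

The next lemma says that every response follows the local equilibrium, on a
scale set by the local strength of the force. Let $\Lambda>0$ be any number
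with $\Lambda\ge\mu_++\|f_x\|_\infty^{1/2}+\|f_t\|_\infty^{2/5}$, and put
\[
R(x,t)^2=|f(x,t)|^{2/3}+\gamma+H\Lambda .
\]
The last term keeps the scale positive at the defects.

\medskip\noindent\textbf{Lemma 4.} \emph{Let $(\alpha,\beta)\in\Sigma$ and
$\eta>0$. If $H\ge H_0(\alpha,\beta,\eta)$, any two solutions of (\ref{mod})
satisfy, for all $x$ and all $t\ge1/\Lambda$,}
\begin{equation}
|u|\le2R,\qquad
\frac{|u_a-u|}R+\frac{|u_x|}{R^2}+\frac{|u_t|+|\gamma u+aN(u)-f|}{R^3}\le\eta .
\label{adia}
\end{equation}

\emph{Proof.} Suppose not. Then there is a sequence of rings, equations and
pairs of solutions, with $H_n\to\infty$, that violate (\ref{adia}) at points
$(x_n,t_n)$. Move each point to the origin and apply (\ref{scale}) with the
value of $R$ at that point. The rescaled solutions exist for $-H_n<t\le0$. The
rescaled data satisfy
\[
-1\le\mu_n\le H_n^{-1},\quad|f_n(0,0)|\le1,\quad
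|\partial_xf_n|\le H_n^{-2},\quad|\partial_tf_n|\le H_n^{-5/2}.
\]
Along a subsequence, $\mu_n$ tends to a nonpositive limit, and $f_n$ tends
locally uniformly to a constant of modulus at most one. By Lemma 1, on every
compact subset of $\mathbb R\times(-\infty,0]$ both solutions are eventually
bounded by a constant that does not depend on the subset. By the interior
estimates, a further subsequence converges locally uniformly, together with the
derivatives $\partial_x$, $\partial_x^2$ and $\partial_t$. By Lemma 3, both
limits equal the same constant root $z$, and $|z|\le1$. The inequalities
(\ref{adia}) are scale invariant, so they hold at $(x_n,t_n)$ for large $n$.
This is a contradiction. $\square$
\medskip

\emph{Proof of the Proposition.} Let $\eta\le1/8$, $H=\max(H_0,1/\eta)$,
$h=H\Lambda$ and $t\ge1/\Lambda$. Until $\eta$ is fixed, all constants are
independent of $\eta$ and $H$. Put $r^2=|u|^2+\gamma+h$. By (\ref{adia}),
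$r^2\le5R^2$ and $|f|\le Cr^3+\eta R^3$. The second inequality gives
$R^2\le Cr^2+R^2/4$. So $r$ and $R$ are comparable.

The difference $w=u_a-u$ satisfies
\[
w_t=-\gamma w-bX-aY+g,\qquad X=-w_{xx},\qquad Y=J_uw,
\]
where $g=\mu_+w-a[N(u+w)-N(u)-J_uw]$. From (\ref{adia}) and $\mu_+\le\eta h$,
\begin{equation}
|g|\le C\eta r^2|w|,\qquad|\partial_xJ_u|\le C\eta r^3,\qquad
|\partial_tJ_u|\le C\eta r^4,\qquad|(r^2)_x|\le Cr^3 .\label{small}
\end{equation}
We measure $w$ in a metric that moves with the response:
\[
E=\frac12\int\big(p|w_x|^2+\RE\bar wJ_uw+s|w|^2\big),\qquad
s=\frac{c_0(\gamma+h)}{|a|^2}.
\]
Now let $D=\|X\|^2+\|r^2w\|^2$. Integration by parts gives
$\|rw_x\|^2\le\|r^2w\|(\|X\|+C\|rw_x\|)$. Consequently
\begin{equation}
\|rw_x\|^2\le CD,\qquad(\min_xr^2)\,E\le CD,\qquad E\ge\tfrac s2\|w\|^2 .
\label{coer}
\end{equation}
Since $J_u$ is symmetric,
\[
\dot E=\RE\int\overline{(pX+Y+sw)}\,w_t+\frac12\RE\int\bar w(\partial_tJ_u)w .
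\]
We estimate the contributions in turn.

(i) By (\ref{small}), the last integral and the terms containing $g$ are at
most $C\eta D$.

(ii) The term $-\gamma w$ contributes $-2\gamma E\le-\gamma s\|w\|^2$.

(iii) We have
$\int\bar XY=\int\bar w_xJ_uw_x+\int\bar w_x(\partial_xJ_u)w$. The second
integral is at most $C\eta\|rw_x\|\|r^2w\|\le C\eta D$ in modulus. By Lemma 2,
the pairing of $pX+Y$ with $-bX-aY$ is therefore at most
$-c_0(\|X\|^2+\|Y\|^2)+C\eta D$.

(iv) The pairing of $sw$ with $-bX-aY$ is at most
\[
s|a|\|w\|\|Y\|\le\tfrac{c_0}2\|Y\|^2+\tfrac s2(\gamma+h)\|w\|^2 .
\]

Adding these bounds, we obtain
\[
\dot E\le-\tfrac{c_0}2(\|X\|^2+\|Y\|^2)-\tfrac s2(\gamma+h)\|w\|^2
+hs\|w\|^2+C\eta D .
\]
Because $|Y|\ge|u|^2|w|$, the negative terms sum to at most $-cD$. Fix
$\eta=\eta(\alpha,\beta)$ so that $C\eta\le c/2$. This also fixes $H$. Then
(\ref{coer}) yields
\begin{equation}
\dot E\le\Big[2H\Lambda-c\big(\gamma+\min_x|f|^{2/3}\big)\Big]E .\label{Edot}
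\end{equation}
By Lemma 4, $E(1/\Lambda)$ is bounded independently of the initial states.
Integrating (\ref{Edot}) and taking the infimum over admissible $\Lambda$
proves (\ref{main}). $\square$
\medskip

Theorem 2(a) now follows by comparing powers of the amplitude
$A=\varepsilon K$. If $AM\ge1$, then (\ref{main}) gives
\[
\lambda\le3C(AM)^{1/2}-c\sigma A^{2/3}.
\]
The right side is at most $-\frac c2\sigma A^{2/3}$ once $A$ exceeds a large
constant times $M^3\sigma^{-6}$. This condition also ensures $AM\ge1$, since
$\sigma\le M^{2/3}$. Thus the defects can cause growth at a rate of order
$A^{1/2}$ at most, while the intervals free of defects give contraction at a
rate of order $A^{2/3}$. For a slow drive with $K=1$, take $\varepsilon\ge1/2$,
so that $\varepsilon^{1/2},\varepsilon^{2/5}\le2\varepsilon^{2/3}$. If the
constant in the slowness condition is small enough, (\ref{main}) gives
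$\lambda\le C(1-\varepsilon)_+-\frac c2\sigma\varepsilon^{2/3}$. This proves
the last claim of part (a).

For arbitrary $\alpha,\beta$, inequalities (\ref{sup}) and (\ref{L2}) give
$\lambda\le1-\varepsilon+C[1+(\varepsilon KM)^{2/3}]$. This is negative when
$\varepsilon$ exceeds a large constant times $1+M^2K^2$, which is the upper
bound of Theorem 2(c).

It remains to show where the mechanisms fail. The homogeneous oscillation
$v=e^{i\alpha_dt}$ solves (\ref{drive}). With this drive,
$U=e^{-i\alpha_dt}u$ obeys the autonomous equation
\[
U_t=-\Gamma U-aN(U)+bU_{xx}+A,\qquad\Gamma=\varepsilon-1+i\alpha_d .
\]
The equation
\begin{equation}
\rho\,|\Gamma+a\rho|^2=A^2\label{root}
\end{equation}
has a positive root. Each such root gives a locked state $z=A/(\Gamma+a\rho)$
with $|z|^2=\rho$. A small perturbation $\xi(t)\cos qx$, with
$q\in(2\pi/L)\mathbb Z$, satisfies
\[
\dot\xi=-Q\xi-az^2\bar\xi,\qquad Q=\Gamma+2a\rho+bq^2 .
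\]
As a real system, this has trace $-2\RE Q$ and determinant
$|Q|^2-|a|^2\rho^2$. So $z$ is linearly unstable if
\begin{equation}
\RE Q<0\qquad\text{or}\qquad|Q|<|a|\rho .\label{unst}
\end{equation}

Linear instability excludes GS, by the following standard argument. Let $S$ be
the time-one map on $H^1$. All orbits that stay in a small closed ball about $z$
lie in the local center-stable manifold, which is a Lipschitz graph of positive
codimension \cite{Henry,CHT}. If GS held, every orbit would tend to $z$ in
$L^2$, and by smoothing in $H^1$. The closed sets of initial states whose orbits
stay in the ball from step $n$ on would then cover $H^1$. By Baire's theorem,
some $S^n$ would map an open set into the graph. This is impossible, because the
derivative of $S^n$ has dense range, by backward uniqueness for the adjoint
linearized equation.

For Theorem 1(c), take $\varepsilon=K=1$, $\rho=|a|^{-2/3}$ and
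$\alpha_d=2\alpha\rho$. Then $\Gamma+a\rho=\bar a\rho$, so (\ref{root}) holds.
At $q=0$ we have $Q=2\rho<|a|\rho$. The state $z$ is thus a nondegenerate saddle
of the homogeneous dynamics, and it persists for $\varepsilon$ slightly above
one.

For the lower bound of Theorem 2(c), let $\varepsilon<1/(8K)$. At $\rho=\mu/2$
the left side of (\ref{root}) is at least $\mu^3/8>1/64>A^2$. Hence there is a
root $\rho<\mu/2$, and $\RE Q<0$ at $q=0$.

For Theorem 2(b), complex conjugation lets us assume $\alpha,\beta>0$. Outside
$\Sigma$ we have $\alpha\beta>1$ and
\begin{equation}
|a|^2|b|^2=(\alpha\beta-1)^2+(\alpha+\beta)^2\ge4(\alpha+\beta)^2,\label{ab}
\end{equation}
with equality only on the boundary. Also,
\begin{equation}
\bar bQ=\bar b\,\Gamma+\big[|b|^2q^2-2\rho(\alpha\beta-1)\big]
-2i\rho(\alpha+\beta).\label{bQ}
\end{equation}
First let $\alpha_d=0$ and $\mu>0$. If $\mu>2\rho$, then $\RE Q<0$ at $q=0$.
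Otherwise the imaginary part of (\ref{bQ}), which is
$\mu\beta-2\rho(\alpha+\beta)$, has modulus less than
$2\rho(\alpha+\beta)\le|a||b|\rho$. The real part vanishes at some $q>0$. So
(\ref{unst}) holds on an open interval of $q$, and this interval contains an
admissible wave number for all large $L$.

Next let (\ref{ab}) be strict, with $\alpha_d$ and $L$ arbitrary. Choose the
admissible $q$ nearest to the positive zero of the bracket in (\ref{bQ}). Then
\[
|b||Q|\le2\rho(\alpha+\beta)+C\big(|\Gamma|+\sqrt\rho/L+L^{-2}\big).
\]
Hence (\ref{unst}) holds once $\rho$ is a large enough multiple of
$|\Gamma|+L^{-2}$. Since $A^2\le\rho(|\Gamma|+|a|\rho)^2$, this is guaranteed by
\[
(\varepsilon K)^{2/3}\ge C(\varepsilon+1+|\alpha_d|+L^{-2})
\]
with a large enough $C$. The last inequality holds throughout (\ref{window}),
for suitable constants there. Both theorems are now proved.

The positive results also produce the functional relation itself. Let the drive
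be distributed according to an ergodic invariant measure. Almost every state $v$
has a complete past, which is unique by backward uniqueness. By Birkhoff's
theorem, its past and future time averages agree. Start the above estimates at
time $-T$. The sets of all possible responses at time zero are nested, and their
diameters tend to zero as $T\to\infty$. Their limit defines a measurable map
$F[v]$. The function $F[v(t)]$ solves (\ref{resp}), so every response approaches
it exponentially.

Finally, consider the parameters used in \cite{HKP}. On the diagonal
$\alpha=\beta>0$, the boundary of $\Sigma$ lies at $2+\sqrt3\approx3.73$. The
responses with $\alpha=\beta=3$ and $3.5$ lie inside $\Sigma$, and those with
$4$, $5$ and $6$ lie outside. For the principal example, $\alpha=\beta=4$,
$\alpha_d=\beta_d=1.5$, $L=40\pi$ and $K=1$, we have
\[
1.5\le\sup_v\varepsilon_{GS}<78,
\]
where the supremum is over drive trajectories. The upper bound is
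(\ref{explicit}). For the lower bound, take the homogeneous drive and
$\varepsilon=1.5$. Equation (\ref{root}) reads
$\rho(17\rho^2-11\rho+2.5)=2.25$ and has a root in $(0.70,0.71)$. At $q=19/20$
one has $Q=1.4025+2\rho+i(5.11-8\rho)$, so $|Q|^2<8.30<17\rho^2$. Thus GS fails
well above $\varepsilon_0$, where the unforced modified system is globally
stable.

This does not contradict the value $0.75$ measured from random initial states,
which we do not derive. Our threshold concerns all initial states of the
response, and at these parameters the homogeneous oscillation is an unstable
orbit of the drive. For $\alpha_d\beta_d<1$ it is a stable regime, and
Theorem 2(b) applies to it equally. Whether the $K^2$ growth also occurs for
typical chaotic trajectories remains open. The constants in (\ref{oneoverK}) and
(\ref{main}) come from a compactness argument and are not explicit.

In conclusion, each of the two mechanisms of GS in coupled Ginzburg-Landau
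equations has a sharp domain of validity. Stability of the modified system
guarantees GS for every drive exactly when $|\alpha|\le\sqrt3$. A sufficiently
strong signal guarantees GS at any fixed coupling, for every ring and every drive
with $\sigma>0$, exactly when $\alpha\beta-1<\sqrt3|\alpha+\beta|$. Across this
curve the dependence of the threshold on the gain changes from $1/K$ to, in the
worst case, $K^2$.

\end{document}
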